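\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\begin{abstract}
Cordero, Giacchi and Malinnikova recently found the sharp form of Hardy's uncertainty principle for the oscillator semigroup. They quote Hardy's classical theorem in one case and treat the other, dissipative, case by a separate Phragm\'en--Lindel\"of argument. We show that the separate argument is not needed. Multiplying the output by one more Gaussian leaves the critical threshold unchanged and produces a function to which Hardy's theorem applies as it stands. The result is one short proof of both cases, including the extremizers and the density statements.
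\end{abstract}

\title[Hardy's principle for the oscillator semigroup]{A short proof of Hardy's uncertainty principle for the oscillator semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{The classical theorem}
A non-zero function and its Fourier transform cannot both be very small at infinity. For Gaussian decay, the exact limit was found by Hardy \cite{Hardy}.

\begin{theorem}[Hardy]\label{thm:Hardy}
Let $\alpha,\beta>0$, and let $h\in L^2(\bR)$ satisfy $|h(x)|\lesssim e^{-\pi\alpha x^2}$ and $|\widehat h(\xi)|\lesssim e^{-\pi\beta\xi^2}$ on $\bR$. If $\alpha\beta>1$, then $h=0$. If $\alpha\beta=1$, then $h(x)=Ce^{-\pi\alpha x^2}$ for some $C\in\bC$.
\end{theorem}

Versions for the Schr\"odinger and heat equations are surveyed in \cite{FBM}, and unitary metaplectic operators are treated in \cite{CGM25}.

\subsection{Hardy's uncertainty principle for the oscillator semigroup}
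The oscillator semigroup $\Mp_+(\bC)$ contains the Fourier transform as well as the heat propagator. Each of its elements $\widehat S$ lies over a positive complex symplectic matrix
\begin{equation}\label{eq:S}
S=\begin{pmatrix}a&b\\ c&d\end{pmatrix},\qquad ad-bc=1;
\end{equation}
see Section \ref{sec:prereq}. The following is the main result of Cordero, Giacchi and Malinnikova \cite[Theorem 1.7]{CGM}.

\begin{theorem}\label{thm:main}
Let $\widehat S\in\Mp_+(\bC)$ lie over the matrix \eqref{eq:S}, with $b\neq0$.
\begin{enumerate}[(i)]
\item Assume $\Im(a/b)=0$, so that $b$ is real by Lemma \ref{lem:kernel}. For $\gamma,\delta>0$, consider the functions $f\in L^2(\bR)$ such that
\begin{equation}\label{eq:hyp1}
|f(x)|\lesssim e^{-\pi\delta x^2},\qquad |\widehat Sf(x)|\lesssim e^{-\pi(\gamma+\Im(d/b))x^2},\qquad x\in\bR.
\end{equation}
\begin{itemize}
\item If $\gamma\delta>b^{-2}$, the only such function is $0$.
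\item If $\gamma\delta=b^{-2}$, they are the multiples of $e^{-\pi(\delta+ia/b)x^2}$.
\item If $\gamma\delta<b^{-2}$, they are dense in $L^2(\bR)$.
\end{itemize}
\item Assume $\Im(a/b)>0$. For $\gamma\geq0$ and $1\leq p\leq\infty$, consider the functions $f\in L^p(\bR)$ such that
\begin{equation}\label{eq:hyp2}
|\widehat Sf(x)|\lesssim e^{-\pi\left(\gamma+\Im(d/b)-\Im(a/b)^{-1}\Im(b)^2/|b|^4\right)x^2},\qquad x\in\bR.
\end{equation}
\begin{itemize}
\item If $\gamma\Im(a/b)>|b|^{-2}$, the only such function is $0$.
\item If $\gamma\Im(a/b)=|b|^{-2}$, the only such function is $0$, except when $p=\infty$ and $\Re(b)\neq0$. In that case they are the multiples of $e^{-i\pi(\Re(a)/\Re(b))x^2}$.
\item If $\gamma\Im(a/b)<|b|^{-2}$, they contain a dense subspace of $L^2(\bR)$.
\end{itemize}
\end{enumerate}
\end{theorem}

\subsection{Present contributions}
The only earlier proof known to us is that of \cite[Section 4.3]{CGM}. It obtains Item $(i)$ from Theorem \ref{thm:Hardy}. For Item $(ii)$ it rescales to $|b|=1$ and applies the Phragm\'en--Lindel\"of principle and Liouville's theorem. It then identifies the extremizers by computing the images of a Dirac mass and of a chirp, and by using the injectivity of $\widehat S$ on $\cS'(\bR)$. Density comes from a Gaussian chosen according to whether $\Re(b)$ vanishes, an induction on its polynomial multiples, and the completeness of the Hermite functions.

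We replace all of this by three observations.
\begin{enumerate}
\item The two items are one statement about $g(y)=e^{i\pi ay^2/b}f(y)$. It does not matter whether the Gaussian decay of $g$ comes from $f$ or from the kernel.
\item Theorem \ref{thm:Hardy} does not apply directly in Item $(ii)$, since $f$ need not decay and the Fourier transform of $\widehat Sf$ need not satisfy the required bound. It does apply once $\widehat Sf$ is multiplied by a suitable Gaussian. The decay gained by the function exactly offsets the decay lost by its Fourier transform, so even the endpoint survives. This is the main point.
\item One family of Gaussians, indexed by $0<r\leq1$, gives the extremizer at $r=1$ and, after modulation, the dense subspace for $r<1$.
\end{enumerate}

\subsection{Comments on the proof}
Apart from the standard properties of $\Mp_+(\bC)$ and elementary analysis, we use only Theorem \ref{thm:Hardy}. That theorem is also an input in \cite{CGM}. No result of \cite{CGM} is assumed.

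Several ingredients are borrowed. Lemma \ref{lem:kernel} is the part of \cite[Theorems 1.5 and 1.6]{CGM} that we need, and we reprove it along the lines of H\"ormander's Gaussian calculus \cite{Hormander}. The H\"older estimate \eqref{eq:Holder} also appears in \cite{CGM}. The function $F$ in \eqref{eq:F} is a rescaled Bargmann transform \cite{Bargmann}, a tool that Vemuri \cite{Vemuri} applied to Hardy's theorem. The contour shift in Step 2 and the density of the modulates of a Gaussian are textbook arguments; for the former see \cite[Chapter 4]{SS}. For the heat equation, uniqueness was deduced from Hardy's theorem or its $L^2$ variant in \cite{FBM} for $L^1$ data, and in \cite{EKPV}, following a remark of Zuazua, for $L^2$ data. Hogan and Lakey \cite{HL} proved related theorems with decay along complex lines.

\medskip
{\bf Outline.} Section \ref{sec:prereq} recalls the definitions, and Section \ref{sec:kernel} computes the kernel of $\widehat S$. Section \ref{sec:proof} illustrates the idea on the heat equation and then proves Theorem \ref{thm:main}. Section \ref{sec:conclusions} discusses the role of Theorem \ref{thm:Hardy}.

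\section{Prerequisites}\label{sec:prereq}

\subsection{Notation}
We write $\widehat g(\zeta)=\int_\bR g(y)e^{-2\pi i\zeta y}\ud y$, allowing complex $\zeta$ when the integral converges. The operator $X$ is multiplication by the variable, and $D=(2\pi i)^{-1}\partial$. Implicit constants may depend on the function and on the parameters. When $\widehat Sf$ has a continuous representative, pointwise bounds refer to it.

\subsection{The metaplectic semigroup}
Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The matrix \eqref{eq:S} is \emph{positive}, written $S\in\Sp_+(\bC)$, if $i^{-1}(S^\ast JS-J)\geq0$. Explicitly,
\begin{equation}\label{eq:positive}
\Im\big(\overline{(Sv)_1}\,(Sv)_2\big)\geq\Im(\overline{v_1}\,v_2),\qquad v\in\bC^2.
\end{equation}
The semigroup $\Mp_+(\bC)$ is the double cover of $\Sp_+(\bC)$, realized by non-zero contractions of $L^2(\bR)$. Each $\widehat S$ and its adjoint map $\cS(\bR)$ continuously into itself, and $\widehat S$ acts on $\cS'(\bR)$ by duality. On $\cS(\bR)$,
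\begin{equation}\label{eq:Egorov}
\widehat SX=(dX-bD)\widehat S,\qquad \widehat SD=(aD-cX)\widehat S.
\end{equation}
For these facts see \cite[Proposition 5.8 and its proof]{Hormander} and \cite[Section 19]{Howe}. The relations \eqref{eq:Egorov} are the infinitesimal form of the intertwining property by which $\widehat S$ is introduced in \cite{CGM}; see \cite{Giacchi}.

\section{The integral representation}\label{sec:kernel}

\begin{lemma}\label{lem:kernel}
Let $\widehat S\in\Mp_+(\bC)$, with $b\neq0$. Then $\Im(a/b)\geq0$, and $b$ is real if $\Im(a/b)=0$. Moreover, there is $\kappa\neq0$ such that
\begin{equation}\label{eq:rep}
\widehat Sf(x)=\kappa\, e^{i\pi dx^2/b}\,\widehat g(x/b),\qquad g(y)=e^{i\pi ay^2/b}f(y),
\end{equation}
whenever $f\in L^p(\bR)$, $1\leq p\leq\infty$, and $e^{R|y|}g\in L^1(\bR)$ for all $R>0$.
\end{lemma}

\begin{proof}
Put $q(x,y)=(dx^2-2xy+ay^2)/b$ for $x,y\in\bR$. The vector $v=(y,(x-ay)/b)$ has image $Sv=(x,(dx-y)/b)$, so \eqref{eq:positive} says that $\Im q(x,y)\geq0$. The first assertion follows by letting $y\to\pm\infty$ in $\Im q(1,y)\geq0$.

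By \eqref{eq:Egorov}, we have $\widehat SX=(dX-bD)\widehat S$ and $\widehat S(aX+bD)=X\widehat S$. For the Schwartz kernel $K$ of $\widehat S$ these relations read
\[
bD_xK=(dx-y)K,\qquad bD_yK=(ay-x)K.
\]
Thus the distribution $e^{-i\pi q}K$ has zero gradient, and $K=\kappa e^{i\pi q}$ with $\kappa\neq0$. Pairing $\widehat Sf$ with a compactly supported test function and using Fubini's theorem gives \eqref{eq:rep}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{A model case}
This example shows the idea and is not used later. Take $f\in L^p(\bR)$ and its heat evolution $u=f*e^{-\pi(\cdot)^2}$, and suppose that $|u(x)|\lesssim e^{-\pi\gamma x^2}$. The formula $\widehat u=e^{-\pi\xi^2}\widehat f$ gives no pointwise bound, because $\widehat f$ may be a singular distribution. But $h=e^{-\pi x^2}u$ satisfies
\[
|h(x)|\lesssim e^{-\pi(\gamma+1)x^2},\qquad
|\widehat h(\xi)|=\frac{e^{-\pi\xi^2/2}}{\sqrt2}\,\Big|\int_\bR f(y)e^{-\pi y^2/2-\pi i\xi y}\ud y\Big|\lesssim e^{-\pi\xi^2/2}.
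\]
Theorem \ref{thm:Hardy} applies to $h$ as soon as $\gamma\geq1$, which is the sharp threshold.

\subsection{Proof of Theorem \ref{thm:main}}
In Item $(i)$ put $\eta=\delta$ and $p=\infty$. In Item $(ii)$ put $\eta=\Im(a/b)$. In both items, the three regimes are $\gamma>\gamma_0$, $\gamma=\gamma_0$ and $\gamma<\gamma_0$, where
\[
\gamma_0=\frac1{\eta|b|^2}.
\]

\emph{Step 1. A common form of the hypotheses.}
Let $g$ be as in \eqref{eq:rep}. In both items, the assumption on the size of $f$ says exactly that
\begin{equation}\label{eq:A}
e^{\pi\eta y^2}g\in L^p(\bR).
\end{equation}
So Lemma \ref{lem:kernel} applies and $\widehat g$ is entire. Completing the square and using H\"older's inequality,
\begin{equation}\label{eq:Holder}
|\widehat g(\zeta)|\,e^{-\pi(\Im\zeta)^2/\eta}\leq\int_\bR\big|e^{\pi\eta y^2}g(y)\big|\,e^{-\pi\eta(y-\Im\zeta/\eta)^2}\ud y\lesssim1,\qquad\zeta\in\bC.
\end{equation}
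Let $W(z)$ denote the left-hand side at $\zeta=z/b$, so that $W$ is bounded on $\bC$. For real $x$ we have $(\Im(x/b))^2=\Im(b)^2x^2/|b|^4$, which vanishes in Item $(i)$. Hence, by \eqref{eq:rep}, the assumption on $\widehat Sf$ in either \eqref{eq:hyp1} or \eqref{eq:hyp2} says exactly that
\begin{equation}\label{eq:B}
W(x)\lesssim e^{-\pi\gamma x^2},\qquad x\in\bR.
\end{equation}
Finally, the identity $2(\Im\zeta)^2=|\zeta|^2-\Re(\zeta^2)$ gives
\begin{equation}\label{eq:F}
W(z)=|F(z)|\,e^{-\pi\gamma_0|z|^2/2},\qquad\text{where}\quad F(z)=e^{\pi z^2/(2\eta b^2)}\,\widehat g(z/b).
\end{equation}

\emph{Step 2. Reduction to Hardy's theorem.}
Define the entire function $h(z)=e^{-3\pi\gamma_0z^2/2}F(z)$. By \eqref{eq:F},
\[
|h(x+is)|=W(x+is)\,e^{-\pi\gamma_0x^2+2\pi\gamma_0s^2},\qquad x,s\in\bR.
\]
Since $W$ is bounded, Cauchy's theorem lets us compute $\widehat h(\xi)$ on any line $\bR+is$. This gives $|\widehat h(\xi)|\lesssim e^{2\pi\gamma_0s^2+2\pi s\xi}$, uniformly in $s,\xi\in\bR$. Choosing $s=-\xi/(2\gamma_0)$, and using \eqref{eq:B} on the real axis, we obtain
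\[
|h(x)|\lesssim e^{-\pi(\gamma+\gamma_0)x^2},\qquad|\widehat h(\xi)|\lesssim e^{-\pi\xi^2/(2\gamma_0)}.
\]
Now apply Theorem \ref{thm:Hardy}, with $\alpha\beta=(\gamma+\gamma_0)/(2\gamma_0)$, and the identity theorem. If $\gamma>\gamma_0$, then $h=0$, so $\widehat g=0$ and $f=0$. If $\gamma=\gamma_0$, then $h(z)=Ce^{-2\pi\gamma_0z^2}$, that is,
\begin{equation}\label{eq:critical}
F(z)=Ce^{-\pi\gamma_0z^2/2}.
\end{equation}

\emph{Step 3. The extremizers.}
For $0<r\leq1$ set $\mu_r=(1+rb/\overline b)/(2\eta)$. Since $\mu_r/b^2=1/(2\eta b^2)+r\gamma_0/2$,
\begin{equation}\label{eq:family}
\widehat g(\zeta)=Ce^{-\pi\mu_r\zeta^2}\quad\Longleftrightarrow\quad F(z)=Ce^{-\pi r\gamma_0z^2/2}.
\end{equation}
Thus \eqref{eq:critical} means that $\widehat g(\zeta)=Ce^{-\pi\mu_1\zeta^2}$, where $\mu_1=\Re(b)/(\eta\overline b)$.

If $\Re(b)=0$, then $\widehat g$ is constant. As $g\in L^1(\bR)$, the Riemann--Lebesgue lemma gives $f=0$. If $\Re(b)\neq0$, then $\Re(1/\mu_1)=\eta>0$, and $g$ is a multiple of $e^{-\pi y^2/\mu_1}$. Equivalently, $f$ is a multiple of
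\[
\exp\Big(-\pi\Big(\frac{\eta\overline b}{\Re(b)}+\frac{ia}{b}\Big)y^2\Big).
\]
The coefficient in the inner parentheses is $\delta+ia/b$ in Item $(i)$. In Item $(ii)$ it is $i\Re(a)/\Re(b)$, because $\Re(a)=\Re(a/b)\Re(b)-\eta\Im(b)$. The function $g=e^{-\pi y^2/\mu_1}$ satisfies \eqref{eq:B} with $\gamma=\gamma_0$, by \eqref{eq:F} and \eqref{eq:family}. It satisfies \eqref{eq:A} if and only if $p=\infty$. This settles the critical regime.

\emph{Step 4. Density.}
Let $\gamma<\gamma_0$, and fix $0<r<1$ with $(1+r)\gamma_0/2>\gamma$. The inequality $|2\eta\mu_r-1|<1$ is equivalent to $\Re(1/\mu_r)>\eta$. Therefore, for each $t\in\bR$,
\[
g_t(y)=e^{-\pi y^2/\mu_r+2\pi ity}
\]
satisfies \eqref{eq:A} for every $p$, and $f_t=e^{-i\pi ay^2/b}g_t$ is a Schwartz function. The transform $\widehat{g_t}(\zeta)=\mu_r^{1/2}e^{-\pi\mu_r(\zeta-t)^2}$ differs from the Gaussian in \eqref{eq:family} by the exponential of an affine function of $\zeta$. So, for $g=g_t$,
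\[
W(x)\lesssim e^{-\pi(1+r)\gamma_0x^2/2+C_t|x|}\lesssim e^{-\pi\gamma x^2},\qquad x\in\bR.
\]
Every linear combination of the $f_t$ thus satisfies the hypotheses. If $\varphi\in L^2(\bR)$ is orthogonal to all $f_t=e^{2\pi ity}f_0$, then $\varphi\overline{f_0}\in L^1(\bR)$ has zero Fourier transform. Since $f_0$ has no zeros, $\varphi=0$. Hence the span of the $f_t$ is dense in $L^2(\bR)$. \qed

\section{Concluding remarks}\label{sec:conclusions}
Theorem \ref{thm:Hardy} is the case $S=J$ of Theorem \ref{thm:main}, so every proof must quote it or reprove it. The argument above shows that the dissipative case needs no further uniqueness theorem.

A reader who prefers not to quote Hardy can replace Step 2 by the classical sector argument, the one used for Item $(ii)$ in \cite[Section 2.4]{CGM}. Let $\gamma\geq\gamma_0$ and $\phi(z)=e^{\pi\gamma_0z^2/2}F(z)$, so that $|\phi(x+is)|=W(x+is)e^{\pi\gamma_0x^2}$. Let $M$ bound both $W$ on $\bC$ and $|\phi|$ on $\bR$. For $\varepsilon>0$, the function $e^{i\pi\gamma_0\varepsilon z^2/2}\phi(z)$ has order at most two and is bounded by $M$ on the sides of the sector $0\leq\varepsilon s\leq x$. The opening is less than $\pi/2$, so the Phragm\'en--Lindel\"of principle gives the same bound inside. Letting $\varepsilon\to0$ and reflecting to the other quadrants shows that $\phi$ is bounded, hence constant. This is \eqref{eq:critical}, with $C=0$ if $\gamma>\gamma_0$. Steps 1, 3 and 4 are unchanged, and one obtains both items of Theorem \ref{thm:main} together with Hardy's theorem itself.

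\end{document}
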